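# Median growth and the statistics of hotspots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a non-negative random field in $d$ dimensions, and write the median of the total weight in a region of size $R$ as $\ln\overline W=F(\ln R)$. Wilkinson and Veytsman proposed, on the evidence of a power-law model, that the slope $F'$ determines how the weight is shared among hotspots. We prove a precise form of this proposal without assuming a power law. For independent weights with any probability density, the mean participation ratio is exactly one minus an average of $d/F'$. Hence $F'\ge D>d$ implies that the largest hotspot carries, on average, at least a fraction $1-d/D$ of the weight. For any weakly dependent field, $F$ is asymptotically linear with slope $D>d$ if and only if the rescaled field converges to a stable random measure of index $d/D$. In particular, regular variation of the median of a sum of independent non-negative variables, with index above one, forces their tail to be regularly varying.

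## 1 Introduction

A non-negative field often has most of its integral in a few small regions, or 'hotspots'. The equilibrium density of a cold particle in a random landscape is one example, and the light of the night sky is another. The mean weight of a region is then a poor guide to what is observed, and Wilkinson and Veytsman [1] suggested using the median instead. Here we ask how much the median reveals about the individual hotspots.

Let $\phi(\mathbf r)\ge0$ be a homogeneous random field in $d$ dimensions (any locally finite random measure is allowed). Let $W$ be its integral over a cube of side $R$, and let $\overline W$ be the least $y$ with $\Pr(W\le y)\ge\frac12$. Following [1], define $F$ by
$$\ln\overline W=F(\ln R).\tag{1}$$
Bounds on $F'$ will mean bounds on the difference quotients of $F$ where it is finite, so that no smoothness is assumed.

In the *Poisson model* the hotspots are scattered at random with density $\rho$, and have independent weights $w_i>0$ with an arbitrary probability density function (PDF) $p(w)$. We write $f_k$ for the fraction of $W$ carried by the $k$ largest weights, without the filtering of small weights used in [1]. We also use the participation ratio
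$$Y=\sum_i(w_i/W)^2\le f_1 .$$
Expectations are written $\langle\cdot\rangle$. Those of $f_k$ and $Y$ are conditional on the cube containing $N\ge2$ hotspots.

The *power-law model* has $p(w)=(\gamma-1)w^{-\gamma}$ for $w\ge1$, with $1<\gamma<2$. Its behaviour as $R\to\infty$ is classical [2–4]. With $\beta=\gamma-1$, the rescaled field converges to the *stable field of index $\beta$*, a Poisson scatter with intensity proportional to $w^{-1-\beta}\,\mathrm dw\,\mathrm d\mathbf r$. The ranked fractions have a Poisson–Dirichlet limit, so that
$$\langle f_k\rangle\to\widetilde f_k(\gamma)=\left\langle\frac{\sum_{i\le k}\Gamma_i^{-1/\beta}}{\sum_{i\ge1}\Gamma_i^{-1/\beta}}\right\rangle,\qquad \langle Y\rangle\to1-\beta,\tag{2}$$
where $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit-rate Poisson process. The limiting slope of $F$ is $d/\beta>d$, which is termed *ultradimensional* in [1].

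Three proposals are made in [1] for general fields. The first is that $F'>d$ signals domination by the largest weights. The second is that a limiting slope signals scale invariance. The third is the hypothesis that the $f_k$ at scale $R$ are those of the power-law model with exponent
$$\gamma_{\rm eff}=1+\frac{d}{F'(\ln R)}.\tag{3}$$

These are converse statements, and they are not proved in [1]. The known converses start from other information. This may be convergence in law of the normalised sum [2] or of its ratio to the largest term [5], or convergence of $\langle Y\rangle$ [6]. Recently Kevei [7] obtained a converse from the product of the tail and the renewal function. Criteria for stable limits of strongly mixing sequences are given in [8], and medians of sums with finite variance are treated in [9]. A median supplies only one point of the distribution function at each scale, and depends non-linearly on $p$. To our knowledge no converse based on it was known. We obtain three results.

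**(I) A sum rule.** *In the Poisson model, for every $R$ there is a probability density $\mathcal K_R(y)$, depending on $p$, such that*
$$\langle Y\rangle=1-\int_0^\infty\frac{d}{F'}\,\mathcal K_R(y)\,\mathrm dy.\tag{4}$$
*Here $F'$ is evaluated where $\overline W=y$, and $d/F'=0$ across a jump of $F$. If $F'\ge D>d$ at all scales, then whenever $\overline W>0$,*
$$\langle f_1\rangle\ge\langle Y\rangle\ge1-\frac dD,\qquad 1-\langle f_k\rangle\le C\,k^{1-D/d},\tag{5}$$
*with $C$ depending only on $D/d$. The bound on $\langle Y\rangle$ and the power of $k$ are optimal.*

**(II) A finite range of scales suffices.** *In the Poisson model, suppose that $F$ is finite and $d<D_1\le F'(x)\le D_2\le\infty$ for $|x-\ln R|\le L$. Then*
$$1-\frac d{D_1}-E\le\langle Y\rangle\le1-\frac d{D_2}+E,\qquad E=C\left[e^{-(D_1-d)L}+e^{-2dL}\right],\tag{6}$$
*with $C$ depending only on $D_1/d$.*

The third result concerns any sequence of homogeneous fields $\phi_n$ and lengths $R_n$ with $\overline W_n(R_n)>0$. Put
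$$\xi_n(B)=\frac{1}{\overline W_n(R_n)}\int_{R_nB}\phi_n\,\mathrm d\mathbf r,\qquad G_n(x)=F_n(\ln R_n+x)-F_n(\ln R_n).$$
We call the sequence *weakly dependent* if the $\xi_n$-masses of separated boxes become independent, as specified in equation (20) below.

**(III) Scale invariance.** *Let $d<D<\infty$. The measures $\xi_n$ converge in law to the stable field of index $d/D$, normalised to have median one on the unit cube, if and only if the sequence is weakly dependent and*
$$G_n(x)\to Dx\quad\text{for every real }x.\tag{7}$$
*More generally, suppose that the sequence is weakly dependent, and that all limit points of the difference quotients of $G_n$ lie in $[D_1,D_2]\subset(d,\infty)$. Then $\xi_n$ is tight, and every limit is a Poisson scatter of point hotspots with $1-d/D_1\le\langle Y\rangle\le1-d/D_2$.*

Section 2 derives an inversion formula for the median, and deduces (I) and (II). Its main tool is the pathwise lemma behind Takács' ballot theorem [10], which we apply along the curve of medians. (For other work on Lévy processes crossing curves, see [11].) Section 3 proves (III), deduces the hypothesis (3), and shows how the hypothesis fails if the assumptions are weakened. Section 4 concludes.

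## 2 Statistics of independent weights

### 2.1 The median curve

In the Poisson model $W$ has the law of $S_t$ at $t=\rho R^d$, where $S$ is a compound Poisson process with Lévy measure $\Pi(\mathrm dw)=p(w)\,\mathrm dw$. For later use we allow $S$ to be any non-zero subordinator without drift [12]. Put $P(w)=\Pi((w,\infty))$ for $w>0$, and $P(w)=0$ otherwise. Then $\langle e^{-\lambda S_t}\rangle=e^{-t\Phi(\lambda)}$, where
$$\Phi(\lambda)=\int(1-e^{-\lambda w})\,\Pi(\mathrm dw)=\lambda\int_0^\infty e^{-\lambda w}P(w)\,\mathrm dw .$$
Since $\Phi$ is increasing and concave, $A(\lambda)=\lambda\Phi'(\lambda)/\Phi(\lambda)$ lies in $[0,1]$, and $\Psi(y)=y\Phi(1/y)$ is non-decreasing. The two expressions for $\Phi$ give
$$P(y)\le2\Phi(1/y),\qquad \int_0^yw\,\Pi(\mathrm dw)\le\int_0^yP(w)\,\mathrm dw\le3\Psi(y).\tag{8}$$
If $y>0$ is a median of $S_t$, then $\frac12e^{-1}\le\langle e^{-S_t/y}\rangle\le\frac12(1+e^{-1})$, so that
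$$\tfrac13\le t\,\Phi(1/y)\le2.\tag{9}$$
This estimate also holds for subordinators with drift.

Define $u(t,y)=\Pr(S_t\le y)$ and $J(t,y)=\langle P(y-S_t)\rangle$. Their Laplace transforms in $y$ are $e^{-t\Phi}/\lambda$ and $\Phi e^{-t\Phi}/\lambda$. If both functions are continuous for $t,y>0$, it follows that
$$u(s,y)-u(t,y)=\int_s^tJ(r,y)\,\mathrm dr.\tag{10}$$
We call $S$ *regular* if they are continuous there, and if there is a positive, non-decreasing, locally absolutely continuous function $\tau$ with
$$u(\tau(y),y)=\tfrac12\qquad(y>0).$$
We then write $\alpha(y)=y\tau'(y)/\tau(y)$.

The Poisson model is regular. Indeed, let $U_n$ be the distribution function of a sum of $n$ weights. Then
$$u=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}U_n(y),\qquad J=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\,[U_n(y)-U_{n+1}(y)].$$
Both are continuous, and $J>0$. Thus $u$ decreases strictly from $1$ to $0$ as $t$ increases, which defines $\tau$. For $y<y'$ in a compact interval on which $\tau\le T$, equation (10) gives a constant $c>0$ with
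$$c\,[\tau(y')-\tau(y)]\le u(\tau(y'),y')-u(\tau(y'),y)\le\sum_n\frac{T^n}{n!}\,[U_n(y')-U_n(y)].$$
Hence $\tau$ is locally absolutely continuous.

Because $\overline W\le y$ if and only if $t\le\tau(y)$, the function $\tau$ is the inverse of $t\mapsto\overline W$, and is constant across jumps of the median. Therefore $\alpha=d/F'$. Bounds $D_1\le F'\le D_2$ on a range of scales give $d/D_2\le\alpha\le d/D_1$ almost everywhere on the corresponding range of $y$.

### 2.2 An inversion formula

We now show that, for a regular subordinator and each $\lambda>0$, there is a probability density $K_\lambda$ such that
$$\frac{\lambda\Phi'(\lambda)}{\Phi(\lambda)}=\int_0^\infty\alpha(y)\,K_\lambda(y)\,\mathrm dy.\tag{11}$$
The idea is that a path may jump above the median curve, but can only return below it continuously. We tilt the process so that it eventually stays below, and decompose according to the last return.

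Let $\Pr_\lambda$ be the law of the subordinator with Lévy measure $e^{-\lambda w}\Pi(\mathrm dw)$. Up to time $t$ it has density $e^{-\lambda S_t+t\Phi(\lambda)}$ with respect to the original law [12]. Set
$$Z_y=y-S_{\tau(y)},\qquad I_y=\inf_{z\ge y}Z_z .$$
As $y\to\infty$ we have $\tau(y)\to\infty$. Since $y$ is a median of $S_{\tau(y)}$, the law of large numbers gives $y/\tau(y)\to\Phi'(0+)\in(0,\infty]$. Under $\Pr_\lambda$, however, $S_t/t\to\Phi'(\lambda)<\Phi'(0+)$ almost surely. So $Z_y$ and $I_y$ tend to $+\infty$ under $\Pr_\lambda$.

The following step is Takács' lemma [10], whose proof we recall. The function $S_{\tau(y)}$ is a sum of increasing step functions, so $Z'=1$ almost everywhere. Also $Z_{y'}-Z_y\le y'-y$ for $y<y'$, which makes $I$ non-decreasing and $1$-Lipschitz. Consider a point where both functions are differentiable and $Z'=1$. If $Z_y=I_y$, then $Z-I$ has a minimum there, and $I'_y=1$. If $Z_y>I_y$, then right-continuity of $Z$ makes $I$ constant just to the right of $y$, and $I'_y=0$. Thus $I'=\mathbf 1\{Z=I\}$ almost everywhere. For Borel $h\ge0$ and $0<a<b$, a change of variable gives
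$$\int_{I_a}^{I_b}h(v)\,\mathrm dv=\int_a^bh(Z_y)\,\mathbf 1\{Z_y=I_y\}\,\mathrm dy .$$

The event $\{Z_y=I_y\}$ depends only on increments of $S$ after time $\tau(y)$, so it is independent of $Z_y$. Write
$$\sigma(y)=\Pr\nolimits_\lambda(Z_y=I_y),\qquad \chi(v)=\Pr\nolimits_\lambda(I_a\le v<I_b).$$
Take $h(v)=g(v)e^{-\lambda v}$ with $g\ge0$, average under $\Pr_\lambda$, and undo the tilt. This gives
$$\int g(v)e^{-\lambda v}\chi(v)\,\mathrm dv=\int_a^b\big\langle g(y-S_{\tau(y)})\big\rangle\,e^{\tau(y)\Phi(\lambda)-\lambda y}\,\sigma(y)\,\mathrm dy.\tag{12}$$
We apply (12) to two choices of $g$. With $g=P$, and with the definition
$$K_\lambda(y)=\frac{\lambda}{\Phi(\lambda)}\,J(\tau(y),y)\,e^{\tau(y)\Phi(\lambda)-\lambda y}\,\sigma(y),$$
it reads
$$\int_a^bK_\lambda\,\mathrm dy=\frac{\lambda}{\Phi(\lambda)}\int_0^\infty e^{-\lambda w}\chi(w)P(w)\,\mathrm dw.\tag{13}$$

The second choice is $g_\delta(v)=\delta^{-1}\int w\,\mathbf 1\{w\le v<w+\delta\}\,\Pi(\mathrm dw)$, with $0<\delta<a/2$. Mecke's formula [13] states that a sum over the jumps of $S$ may be averaged by adding one extra jump with intensity $t\,\Pi$. In particular $\langle S_th(S_t)\rangle=t\int w\langle h(S_t+w)\rangle\Pi(\mathrm dw)$, so that
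$$\langle g_\delta(y-S_t)\rangle=\frac1{\delta t}\big\langle S_t\,\mathbf 1\{y-\delta<S_t\le y\}\big\rangle .$$
This is where the median enters. Because $u(\tau(y),y)=u(\tau(y-\delta),y-\delta)$, equation (10) gives
$$\Pr(y-\delta<S_{\tau(y)}\le y)=\int_{\tau(y-\delta)}^{\tau(y)}J(r,y-\delta)\,\mathrm dr .$$
Now $J$ is continuous, and the difference quotients of $\tau$ converge to $\tau'$ in $L^1[a,b]$. Therefore, as $\delta\to0$,
$$\big\langle g_\delta(y-S_{\tau(y)})\big\rangle\to\alpha(y)\,J(\tau(y),y)\quad\text{in }L^1[a,b].\tag{14}$$
On the left of (12) we use right-continuity of $\chi$ and dominated convergence. The result is
$$\int_a^b\alpha K_\lambda\,\mathrm dy=\frac{\lambda}{\Phi(\lambda)}\int e^{-\lambda w}\chi(w)\,w\,\Pi(\mathrm dw).\tag{15}$$

Finally let $a\to0$ and $b\to\infty$. Since $I_a\le a$ and $I_b\to\infty$, the function $\chi$ increases to $1$ on $(0,\infty)$. Equation (13) shows that $K_\lambda$ integrates to one, and (15) becomes (11).

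### 2.3 The share of the largest weights

The participation ratio has a standard Laplace representation [4, 6]. Write $1-Y=\sum_{i\ne j}w_iw_j/W^2$ and $W^{-2}=\int_0^\infty\lambda e^{-\lambda W}\mathrm d\lambda$. Applying Mecke's formula twice, and substituting $s=t\Phi(\lambda)$, gives
$$\Pr(N\ge2)\,\langle1-Y\rangle=\int_0^\infty\lambda t^2\Phi'^2e^{-t\Phi}\,\mathrm d\lambda=\int_0^{t\Phi(\infty)}A(\lambda(s))\,se^{-s}\,\mathrm ds.\tag{16}$$
The number $N$ is Poisson with mean $t\Phi(\infty)$, or infinite if $\Phi(\infty)=\infty$. Hence $\Pr(N\ge2)=\int_0^{t\Phi(\infty)}se^{-s}\mathrm ds$, and $\langle1-Y\rangle$ is an average of $A$. Together with (11) this proves (4), with $\mathcal K_R$ the corresponding average of $K_\lambda$. It also shows that, for any regular subordinator,
$$\frac d{D_2}\le\alpha\le\frac d{D_1}\ \text{ a.e.}\quad\Longrightarrow\quad\frac d{D_2}\le A\le\frac d{D_1},\quad 1-\frac d{D_1}\le\langle Y\rangle\le1-\frac d{D_2}.\tag{17}$$
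This contains the first part of (5).

For the second part put $\beta=d/D$. By (17), $\Phi(\lambda)/\lambda^\beta$ is non-increasing. Writing $\nu=tP(w)$ and using (8), we obtain
$$t\Phi(\lambda)\ge\tfrac12\nu\min\{1,(\lambda w)^\beta\}.$$
A weight $w$ contributes to $1-f_k$ when the number $N_w$ of larger weights is at least $k$. Mecke's formula therefore gives
$$\Pr(N\ge2)\,\langle1-f_k\rangle=t\int\mathrm dw\,p(w)\int_0^\infty\mathrm d\lambda\;we^{-\lambda w}e^{-t\Phi(\lambda)}\Pr\nolimits_\lambda(N_w\ge k).$$
Under $\Pr_\lambda$ the number $N_w$ is Poisson with mean at most $\nu$, so the last factor is at most $\Pr(\Gamma_k\le\nu)$. The remaining integral over $\lambda$ is at most $C(1+\nu)^{-1/\beta}$. Changing variable from $w$ to $\nu$ bounds the right-hand side by
$$C\int_0^\infty(1+\nu)^{-1/\beta}\Pr(\Gamma_k\le\nu)\,\mathrm d\nu=C'\big\langle(1+\Gamma_k)^{1-1/\beta}\big\rangle\le C''k^{1-1/\beta}.$$
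If $\overline W>0$ then $t>\ln2$, and so $\Pr(N\ge2)>1/7$. This proves (5).

The power-law model shows optimality. It satisfies $wp(w)\le(\gamma-1)P(w)$ for all $w$, so that
$$\langle g_\delta(y-S_t)\rangle\le\frac{\gamma-1}{\delta}\int_{y-\delta}^yJ(t,z)\,\mathrm dz .$$
By (14), $\alpha\le\gamma-1$, that is, $F'\ge D=d/(\gamma-1)$ at every scale. By (2), $\langle Y\rangle\to1-d/D$. Since $\Gamma_i\sim i$, Fatou's lemma shows that $1-\widetilde f_k$ is at least a constant times $k^{1-D/d}$. This completes (I).

### 2.4 A finite range of scales

To prove (II) we estimate the tails of $K_\lambda$. Put $H=D_1/d>1$ and $\epsilon=e^{-dL}$. Let $a$ and $b$ be the values of $\overline W$ at the ends of the range, so that $\tau(a)=\epsilon t$ and $\tau(b)=t/\epsilon$. On $[a,b]$ the ratio $y/\tau(y)^H$ is non-decreasing, and (9) gives
$$\frac{\Psi(y)}{\Psi(y')}\le6\left[\frac{\tau(y)}{\tau(y')}\right]^{H-1}\qquad(a\le y\le y'\le b).$$

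Fix $\lambda$, and put $s=t\Phi(\lambda)$ and $y_0=1/\lambda$. Suppose first that $C_0\epsilon\le s\le1/(4\epsilon)$, where $C_0=2\cdot24^{1/(H-1)}$. By (9), $t/(3s)\le\tau(y_0)\le2t/s$. Hence $a<y_0<b$, and
$$\frac{\Psi(a)}{\Psi(y_0)}\le6(3\epsilon s)^{H-1},\qquad\frac{\Psi(y_0)}{\Psi(b)}\le\frac14,\qquad\lambda b\ge\frac{s}{2\epsilon}.\tag{18}$$

For the interval $(0,a)$, the function $\chi$ in (13) and (15) is at most $\mathbf 1\{w<a\}$. By (8), the integrals of $K_\lambda$ and $\alpha K_\lambda$ over this interval are each at most $3\Psi(a)/\Psi(y_0)$.

For the interval $(b,\infty)$, the function $\chi$ is at most $\Pr_\lambda(I_b\le w)$. For $z\ge b$, equations (18) and (9) give
$$\tau(z)\Phi(\lambda)=\lambda\tau(z)\Psi(y_0)\le\tfrac14\lambda\tau(z)\Psi(z)\le\tfrac12\lambda z .$$
So $I_b\le w$ implies $\sup_r[\lambda S_r-r\Phi(\lambda)]\ge\lambda(b/2-w)$. The process $e^{\lambda S_r-r\Phi(\lambda)}$ is a positive martingale of mean one under $\Pr_\lambda$, and the maximal inequality yields
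$$\Pr\nolimits_\lambda(I_b\le w)\le\min\{1,e^{-\lambda(b/2-w)}\}\le e^{-\lambda b/4}e^{\lambda w/2}.$$
Insert this in (13) and (15), and use $\Phi'(\lambda/2)\le2\Phi(\lambda/2)/\lambda\le2\Phi(\lambda)/\lambda$. The integrals of $K_\lambda$ and $\alpha K_\lambda$ over $(b,\infty)$ are then each at most $2e^{-\lambda b/4}$.

Since $d/D_2\le\alpha\le d/D_1$ on $[a,b]$, equation (11) now gives
$$\frac d{D_2}-\eta\le A(\lambda)\le\frac d{D_1}+\eta,\qquad\eta=C\left[(\epsilon s)^{H-1}+e^{-s/(8\epsilon)}\right].\tag{19}$$
Outside the assumed range of $s$, the bracket is bounded below by a positive constant depending only on $H$. As $0\le A\le1$, a larger $C$ makes (19) valid for all $\lambda$. The integral of $\eta\,se^{-s}$ over $s>0$ is at most $C'(\epsilon^{H-1}+\epsilon^2)$. Substituting in (16), with $\Pr(N\ge2)>1/7$, proves (6).

## 3 Correlated fields

### 3.1 Defining the model

We now allow the weights to be correlated, and no longer assume that the field consists of points. The sequence $\xi_n$ is *weakly dependent* if
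$$\Big\langle\prod_{i=1}^ke^{-\lambda_i\xi_n(B_i)}\Big\rangle-\prod_{i=1}^k\big\langle e^{-\lambda_i\xi_n(B_i)}\big\rangle\to0\tag{20}$$
for all $\lambda_i>0$ and all finite families of boxes $B_i$ at positive distances from each other. This holds exactly for Poisson models, with or without a PDF. It holds for any fixed strongly mixing field as $R_n\to\infty$, with no condition on the mixing rate.

It also holds for the diffusion model of [1]. The unnormalised equilibrium density there is $\phi=\exp(-V/\mathcal D)$, where $V$ is white noise smoothed by a Gaussian kernel. Let $R_n\to\infty$, with $1/\mathcal D_n$ growing at most as a power of $R_n$. Cut the kernel off smoothly at radius $\sqrt{R_n}$, which makes separated boxes independent for large $n$. The discarded part of $V$, and its derivatives up to order $d$, have variances $O(e^{-cR_n})$. By the Sobolev inequality on unit cubes and a union bound, its supremum over $R_nB_i$ is exponentially small with probability tending to one. Each $\xi_n(B_i)$ therefore changes by a factor $1+o(1)$, and (20) follows.

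### 3.2 Distribution of weights

We first prove the general statement in (III). The $G_n$ are monotone, so any subsequence has a further subsequence along which $G_n\to G$ pointwise. The difference quotients of $G$ lie in $[D_1,D_2]$. Put $m(t)=\exp G(d^{-1}\ln t)$, and let $\tau$ be the inverse of $m$. Then $\tau(1)=1$ and $d/D_2\le\alpha\le d/D_1$.

For tightness, take a box $B$ and an integer $k$. Some cube $Q$, of volume $t$, contains $k$ separated translates of $B$. By (20),
$$\liminf_n\big\langle e^{-\lambda\xi_n(B)}\big\rangle^k\ge\liminf_n\big\langle e^{-\lambda\xi_n(Q)}\big\rangle\ge\tfrac12e^{-\lambda m(t)} .$$
Letting $\lambda\to0$ and then $k\to\infty$ shows that $\xi_n(B)$ is tight. Tightness on every bounded set implies relative compactness in law for the vague topology [14, Ch. 4]. Let $\xi$ be a subsequential limit.

The limit is homogeneous, so it almost surely gives no mass to any fixed hyperplane. The masses of boxes therefore converge jointly. By (20), and by shrinking the boxes slightly, the $\xi$-masses of disjoint boxes are independent. Thus $-\ln\langle e^{-\lambda\xi(B)}\rangle$ is finite, additive and translation invariant, and so equals $|B|\Phi(\lambda)$ for some function $\Phi$. This function determines the law of $\xi$, and is the exponent of the subordinator $S_t=\xi([0,t]\times[0,1]^{d-1})$. A limit of medians is a median of the limit, so $m(t)$ is a median of $S_t$.

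By (9), $\Phi$ is non-zero and $\Phi(\lambda)\le2\lambda^{d/D_1}$ for $\lambda\ge1$. Hence $S$ has no drift, and $\xi$ is a Poisson scatter of points with intensity $\Pi(\mathrm dw)\,\mathrm d\mathbf r$.

We next check that $S$ is regular. For $\kappa>1$, equations (8) and (9) give
$$\begin{aligned}\frac1{3\tau(y)}\le\Phi(1/y)&\le\frac1y\int_0^{y/\kappa}w\,\Pi(\mathrm dw)+P(\kappa y)+\Pi\big((y/\kappa,\kappa y]\big)\\&\le\frac{6\kappa^{d/D_1-1}+4\kappa^{-d/D_2}}{\tau(y)}+\Pi\big((y/\kappa,\kappa y]\big).\end{aligned}$$
For a large fixed $\kappa$ the last term is therefore at least $1/(6\tau(y))$, which is at least $y^{-d/D_2}/6$ when $y\le1$. Taking $y=1/(\kappa|\theta|)$, we find
$$\int(1-\cos\theta w)\,\Pi(\mathrm dw)\ge c\,|\theta|^{d/D_2}\qquad(|\theta|\ge1).$$
As in Orey's criterion [15], Fourier inversion shows that $S_t$ has a density which is jointly continuous for $t>0$. Since $P$ is locally integrable, both $u$ and $J$ are continuous. Also $u(\tau(y),y)=\frac12$, because $S_t$ has no atoms. So $S$ is regular, and (17) gives the stated bounds on $\langle Y\rangle$.

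Now assume (7), so that $D_1=D_2=D$. Then (17) gives $\lambda\Phi'/\Phi=d/D$, that is,
$$\Phi(\lambda)=c\,\lambda^{\beta},\qquad\beta=d/D.\tag{21}$$
The constant is fixed by $u(1,1)=\frac12$. All subsequential limits thus coincide with the normalised stable field. Conversely, convergence to that field implies (20). It also implies (7), because a positive stable law has a unique median. This completes (III).

The same argument settles smaller slopes for weakly dependent sequences. If (7) held with $D<d$, then (9) would contradict the concavity of $\Phi$. If it holds with $D=d$, then $1$ is a median of $S_t/t$ for all $t$. This ratio converges in probability to the drift as $t\to0$, and to the mean of $S_1$ as $t\to\infty$. Both must equal one, so $\Pi=0$. The limit is then uniform, and has no hotspots.

**The hypothesis (3).** For Poisson models, let $\Phi_n$ and $P_n$ describe $\xi_n$ on the unit cube. By (21), the continuity theorem for Laplace transforms and monotonicity, $P_n(w)\to c'w^{-\beta}$. The ranked weights may be represented as $P_n^{-1}(\Gamma_i)$, and these converge to a constant times $\Gamma_i^{-1/\beta}$. By (8), the mean total of the weights below $\delta$ is asymptotically at most $3c\,\delta^{1-\beta}$. The ranked weights therefore converge in $\ell^1$, in probability, and
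$$\sup_k\big|\langle f_k\rangle-\widetilde f_k(1+d/D)\big|\to0.\tag{22}$$
Because the sequence of models was arbitrary, (22) is uniform in $p$. Given $D$ and a tolerance, there is a $\delta>0$ such that the tolerance is met by every Poisson model for which $|F(\ln R+x)-F(\ln R)-Dx|\le\delta$ on $|x|\le1/\delta$.

For a general field, take the weights to be the masses of the $\ell^d$ cells of side $R_n/\ell$. Then (22) holds as $n\to\infty$ followed by $\ell\to\infty$, since fine cells separate the atoms of $\xi$. In particular, (3) holds for the diffusion model along any sequence of section 3.1 that satisfies (7) with $D>d$.

**Sums of a fixed number of terms.** Let $m_N$ be the least median of a sum of $N$ independent copies of a variable $w\ge0$, and let $0<\beta<1$. Then
$$\frac{m_{\lfloor cN\rfloor}}{m_N}\to c^{1/\beta}\ \text{ for all }c>0\quad\Longleftrightarrow\quad\frac{\Pr(w>cy)}{\Pr(w>y)}\to c^{-\beta}\ \text{ for all }c>0,\tag{23}$$
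where $N,y\to\infty$. The implication from right to left is classical. For the other direction, place the weights on a randomly shifted copy of $\mathbb Z$. The shift alters the content of an interval by at most one weight, which is negligible compared with $m_N\to\infty$. So (20) and (7) hold, and by (III) the sum divided by $m_N$ has a positive stable limit of index $\beta$. This is equivalent to the condition on the tail [2, §XIII.6].

### 3.3 Limits of the hypothesis

*No fixed range of scales determines $f_k$ exactly.* In the power-law model, let $y_0$ be the median at scale $Re^L$, and replace every weight $w>y_0$ by $w^2/y_0$. This leaves $\Pr(W\le y)$ unchanged for $y\le y_0$, and so leaves $F$ unchanged up to $\ln R+L$. It never decreases $f_1$, and increases it whenever $N\ge2$ and the largest weight exceeds $y_0$. That event has positive probability in the stable limit. The two values of $\langle f_1\rangle$ therefore remain different as $R\to\infty$.

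*Dyadic scales are not sufficient.* Take weights of St Petersburg type, equal to $2^{Di}$ with probability proportional to $2^{-di}$, for $i\ge0$ and $D>d$. Along $R=2^n$, the ratio $W/R^D$ converges to a law with Lévy measure proportional to $\sum_{i\in\mathbb Z}2^{-di}\delta_{2^{Di}}$ and no drift. This law has support $[0,\infty)$ and no atom at zero [12], so it has a unique positive median. The slope of $F$ between successive dyadic scales thus tends to $D$. Yet the two largest weights are equal with probability bounded away from zero, which is impossible in the stable field.

*Weak dependence cannot be dropped.* For $d=2$, take an isotropic Poisson process of lines carrying marks $v$ with intensity $v^{-1-\mu}\mathrm dv$, where $0<\mu<1$. Let $\Lambda(B)$ be the total length of the lines in $B$, weighted by their marks. Lengths scale as $R$, and so does the intensity of lines meeting $RB$. Hence $\Lambda(RB)$ has the law of $R^{1+1/\mu}\Lambda(B)$.

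Given $\Lambda$, scatter hotspots with intensity $w^{-1-\beta}\mathrm dw\,\Lambda(\mathrm d\mathbf r)$, where $0<\beta<1$. The field is homogeneous and isotropic, and $F$ is exactly linear with slope $D=(1+1/\mu)/\beta$. Conditionally on $\Lambda$ the fractions have the law (2), so $\langle Y\rangle=1-\beta$. For a prescribed $D>2$, any $\beta\in(2/D,1)$ can be obtained. Thus $\langle Y\rangle$ can be arbitrarily small, however large the slope.

## 4 Concluding remarks

We have shown that the growth of the median determines the statistics of the hotspots, provided that distant regions are nearly independent. The ultradimensional fields of [1] then have only one scaling limit for each slope $D>d$, namely the stable field of index $d/D$. The power-law model describes all of them at large scales.

When $F$ is not linear, the relation $\gamma_{\rm eff}-1=d/F'$ survives for the Poisson model as the exact average (4). Distant scales contribute little to this average, as quantified by (6). The median may be replaced throughout by any other fixed quantile, which changes only the constants.

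The rate in (6) applies to the participation ratio. For the individual fractions $f_k$ we have proved the uniform convergence (22), but no rate. For the diffusion model we have shown that (3) follows from asymptotic linearity of $F$, but have not recalculated $F$ itself.

**Data availability.** No data or simulations were used.
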